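\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Si}{\mathbf\Sigma}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rigidity of contractive projections]{Rigidity of contractive projections on $H^p$ spaces $(0<p<1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p<1$. We prove that every contractive projection on $H^p(\T)$ is the identity or has rank one. The case of projections fixing the constants settles a conjecture of Fu, Guo, and Li. For $1\le d\le\infty$, we show that a contractive projection on $H^p(\T^d)$ whose range contains an inner function acts by setting some of the variables equal to zero. Both results rest on an extension theorem for subspaces of $L^p$ that requires no boundedness assumption. Finally, we show that the rank one theorem fails in several variables: contractive projections of any prescribed finite rank exist when $d$ is large enough and $p$ is close enough to $1$.
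\end{abstract}

\maketitle

\section{Introduction}

\subsection{The contractive projection problem for Hardy spaces}

A \emph{contractive projection} on a quasi-Banach space is a nonzero linear operator $P$ such that $P^2=P$ and $\|Pf\|\le\|f\|$ for all $f$. The problem of describing these operators has been studied in the following settings, among others.
\begin{itemize}
\item On $L^p(\mu)$, with $\mu$ a probability measure, it was solved by Douglas \cite{Do} and And\^o \cite{An}.
\item On $H^p(\T)$ with $1\le p<\infty$, $p\ne2$, Lancien, Randrianantoanina, and Ricard \cite{LRR} excluded finite rank greater than one. Fu, Guo, and Li \cite{FGL24} then found all contractive projections.
\item On $H^p(\T^d)$ with $p\ge1$, Brevig, Ortega-Cerd\`a, and Seip \cite{BOS} determined which idempotent coefficient multipliers are contractive.
\end{itemize}

Our subject is the range $0<p<1$. For $1\le d\le\infty$, let $m$ be the Haar probability measure on $\T^d$, and let $H^p(\T^d)$ be the closure in $L^p(m)$ of the analytic polynomials. Given a set $J$ of indices, let $P_J$ be the substitution of $0$ for all the variables $z_j$, $j\in J$. By subharmonicity, $P_J$ extends to a contractive projection on $H^p(\T^d)$.

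\subsection{Conditional expectations and earlier results for $0<p<1$}

The main tool in \cite{FGL25} is the following extension theorem.

\begin{thmA}[{\cite[Theorem 1.1]{FGL25}}]
Let $0<p<1$, and let $P$ be a contractive projection on a closed subspace $X\ni\one$ of $L^p(\mu)$, with $P\one=\one$. Then $P$ agrees with a conditional expectation on those $f\in X$ for which both $f$ and $Pf$ are bounded.
\end{thmA}

It has these consequences for Hardy spaces.

\begin{thmB}[{\cite[Theorems 1.3 and 1.4]{FGL25}}]
Let $0<p<1$.
\begin{enumerate}
\item A contractive projection $P$ on $H^p(\T)$ with $P\one=\one$ and $Pz^n\in H^\infty$ for all $n$ is either the identity or $f\mapsto f(0)$.
\item The $P_J$ are the only nonzero idempotent coefficient multipliers that are contractive on $H^p(\T^d)$, $1\le d\le\infty$.
\end{enumerate}
\end{thmB}

Fu, Guo, and Li conjectured \cite[end of Section 3]{FGL25} that (1) holds without the assumption $Pz^n\in H^\infty$.

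A related result was recently obtained by Brevig and S{\o}vik \cite{BSo}: for $0<p<1$, every extremal function of a nonzero bounded linear functional on $H^p(\T)$ is outer. This confirmed conjectures from \cite{BS}. In our language, it says that the range of a contractive projection of rank one is spanned by an outer function.

\subsection{Main results}

We first extend Theorem A to every function for which a conditional expectation is defined.

\begin{theorem}\label{t:ext}
Let $0<p<1$, let $X$ be a closed subspace of $L^p(\mu)$ containing the constants, and let $P$ be a contractive projection on $X$ with $P\one=\one$. Put $\Si'=\Si(\Ran P)$. Then
\[
Pf=\E(f|\Si'),\qquad f\in X\cap L^1(\mu).
\]
In particular, $P$ maps bounded functions to bounded functions.
\end{theorem}

The corresponding statement for $p\ge1$, $p\notin2\mathbb N$, is \cite[Theorem 1.6]{FGL24}. Theorem \ref{t:ext} and Theorem B(1) already prove the conjecture. In fact, the assumption $P\one=\one$ can be dropped as well.

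\begin{theorem}\label{t:circle}
Let $0<p<1$. Every contractive projection on $H^p(\T)$ is the identity or has rank one. Those of rank one are exactly the continuous extensions of the maps
\begin{equation}\label{e:rank1}
ug\mapsto\Big(\int_\T u|g|^p\,dm\Big)g,\qquad u\in H^\infty(\T),
\end{equation}
where $g$ is outer, $\|g\|_p=1$, and $\big|\int u|g|^p\,dm\big|\le\|ug\|_p$ for all $u\in H^\infty(\T)$.
\end{theorem}

The fact that $g$ is outer is the theorem of Brevig and S{\o}vik; the new point is that no other rank occurs. For $g=\one$, the map \eqref{e:rank1} is evaluation at the origin.

In several variables there is no inner-outer factorization, and a different method is needed. We call $g\in H^p(\T^d)$ \emph{inner} if $|g|=1$ almost everywhere.

\begin{theorem}\label{t:torus}
Let $0<p<1$ and $1\le d\le\infty$, and let $P$ be a contractive projection on $H^p(\T^d)$. If $\Ran P$ contains an inner function, for instance if $P\one=\one$, then $P=P_J$ for some $J$.
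\end{theorem}

This contains both parts of Theorem B, since the range of a nonzero idempotent multiplier contains a monomial.

Theorems \ref{t:circle} and \ref{t:torus} suggest that every contractive projection on $H^p(\T^d)$ might be the identity in some variables, tensored with a rank one projection in the others. Its rank would then be $1$ or $\infty$. Our last theorem disproves this.

\begin{theorem}\label{t:finite}
For each $k\ge1$ there is $p_k<1$ with the following property. If $p_k<p<1$ and $3k\le d\le\infty$, then the orthogonal projection onto
\[
Y=\operatorname{span}\{z_{3i-2}+z_{3i-1}+z_{3i}:1\le i\le k\}
\]
extends to a contractive projection of rank $k$ on $H^p(\T^d)$.
\end{theorem}

The case $k=1$ also shows that extremal functions on $H^p(\T^3)$ may vanish at the origin, in contrast with \cite{BSo}. For $k=1$ and $p\ge1$, contractivity is known from \cite{BOS2}. We do not obtain a classification of all contractive projections when $d\ge2$. In particular, we do not know whether, for finite $d$, each of them is an identity tensored with a projection of finite rank.

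The four theorems are proved in Sections 2--5, in the order stated.

\medskip
\noindent{\bf Notation.} Throughout, $\mu$ is a complete probability measure, and $\Si(\mathcal G)$ is the complete $\sigma$-algebra generated by a family $\mathcal G$ of functions. We abbreviate $\E(\cdot|\Si(\{h\}))$ to $\E(\cdot|h)$. Area measure on $\C$ is denoted by $dA$. The constant $C$ may change from line to line.

\section{The extension theorem for integrable functions}

Let $0<p<1$. We average over translations and then apply a Fourier uniqueness argument. This method goes back to the Plotkin--Rudin equimeasurability theorem (see \cite{Ru}), and it was applied to projections with $p\ge1$ in \cite{FGL24}. For $p<1$ we must differentiate a quasi-norm in a direction that is not known to be integrable. We do so by smoothing first and by using $Pf$ itself as the base point.

Write $\kappa(x)=|x|^{p-2}\bar x=\frac2p\,\partial|x|^p$ for $x\in\C\setminus\{0\}$. Splitting the convolution integral at $|y|=|x|/2$ gives, for every Schwartz function $\varphi$,
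\begin{equation}\label{e:conv}
|\kappa*\varphi(x)|\le C(1+|x|)^{p-1}\sup_{y}(1+|y|)^4|\varphi(y)|.
\end{equation}

\begin{lemma}\label{l:unique}
Let $\nu$ be a locally finite complex Borel measure on $\C$ with $\int(1+|x|)^{p-1}d|\nu|<\infty$. If $\int\kappa*\varphi\,d\nu=0$ for all $\varphi\in C_c^\infty(\C)$, then $\nu=0$.
\end{lemma}

\begin{proof}
By \eqref{e:conv} and density, the hypothesis holds for all Schwartz functions $\varphi$. Away from the origin, the Fourier transform of $|x|^p$ is a nonzero multiple of $|\xi|^{-p-2}$. Hence $\widehat\kappa$ is smooth and has no zeros there. Every $\psi$ with $\widehat\psi\in C_c^\infty(\C\setminus\{0\})$ is therefore of the form $\kappa*\varphi$ with $\varphi$ Schwartz, and so $\int\psi\,d\nu=0$.

Thus the Fourier transform of the tempered distribution $\nu$ is supported at the origin. This means that $d\nu=Q\,dA$ for a polynomial $Q$ in $x,\bar x$. The integrability assumption forces $Q=0$.
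\end{proof}

\begin{lemma}\label{l:orth}
Let $X$ and $P$ be as in Theorem \ref{t:ext}. Suppose that $h\in\Ran P$, $v\in\Ker P$, and $\int|v|(1+|h|)^{p-1}d\mu<\infty$. Then
\[
\int_{h^{-1}(B)}v\,d\mu=0\quad\text{for every bounded Borel set }B\subseteq\C.
\]
\end{lemma}

\begin{proof}
Take $0\le\varphi\in C_c^\infty(\C)$ and put $\Phi=|\cdot|^p*\varphi$. This function is real and smooth, and $\partial\Phi=\frac p2\kappa*\varphi$. We have
\begin{equation}\label{e:lip}
|\Phi(x+y)-\Phi(x)|\le C|y|(1+|x|)^{p-1},\qquad x,y\in\C.
\end{equation}
For $|y|\le(1+|x|)/2$, this follows from \eqref{e:conv} and the mean value theorem. For larger $y$, it follows from $|\Phi(x+y)-\Phi(x)|\le C|y|^p$.

For $w,t\in\C$ we have $P(h+tv-w)=h-w$, so $\|h+tv-w\|_p^p\ge\|h-w\|_p^p$. Integration against $\varphi(w)\,dA(w)$ gives
\[
\int\big(\Phi(h+tv)-\Phi(h)\big)\,d\mu\ge0.
\]
Put $t=s\zeta$ with $\zeta\in\T$, divide by $s$, and let $s\downarrow0$. By \eqref{e:lip}, dominated convergence applies, and we obtain $\re\big(\zeta\int\partial\Phi(h)\,v\,d\mu\big)\ge0$. Since $\zeta$ is arbitrary,
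\[
\int(\kappa*\varphi)(h)\,v\,d\mu=0.
\]
By linearity this holds for all $\varphi\in C_c^\infty(\C)$. Now apply Lemma \ref{l:unique} to the pushforward of $v\,d\mu$ under $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
Let $f\in X\cap L^1(\mu)$, $h=Pf$, and $v=f-h$. Since
\[
|v|(1+|h|)^{p-1}\le|f|+|h|^p\in L^1(\mu),
\]
Lemma \ref{l:orth} shows that $h=\E(f|h)$ on each of the sets $\{|h|\le N\}$. Hence $h=\E(f|h)$ almost everywhere. In particular, $h$ and $v$ are integrable.

We may now apply Lemma \ref{l:orth} to $v$ and an arbitrary $g\in\Ran P$. It gives $\E(v|g)=0$, and so $\int e^{i\re g}v\,d\mu=0$. The functions $e^{i\re g}$, $g\in\Ran P$, span a unital self-adjoint algebra of bounded functions that generates $\Si'$. By the monotone class theorem, $\E(v|\Si')=0$; compare \cite[Lemma 3.2]{FGL24}. As $h$ is $\Si'$-measurable, $h=\E(f|\Si')$.
\end{proof}

The change of density of Douglas and And\^o, together with the strict concavity of $t^p$, gives a version for projections that need not fix the constants.

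\begin{corollary}\label{c:transfer}
Let $P$ be a contractive projection on a closed subspace $X$ of $L^p(\mu)$. Let $g\in\Ran P$ satisfy $\|g\|_p=1$ and $g\ne0$ almost everywhere. Let $\E_g$ be the conditional expectation onto $\Si_g=\Si(g^{-1}\Ran P)$ with respect to $d\mu_g=|g|^p\,d\mu$. Then, for $u\in L^\infty(\mu)$:
\begin{enumerate}
\item if $ug\in X$, then $P(ug)=g\,\E_gu$;
\item if $ug\in X$ and $\bar ug\in X$, then $P(ug)=ug$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $u\mapsto g^{-1}P(gu)$ is a contractive projection on $g^{-1}X\subseteq L^p(\mu_g)$ that fixes $\one$. So (1) follows from Theorem \ref{t:ext}.

For (2), we take real and imaginary parts and add a constant, which reduces us to the case $u\ge1$. Put $h=\E_gu\ge1$. Then
\[
u^p\le h^p+ph^{p-1}(u-h),
\]
with equality only where $u=h$. The last term has $\mu_g$-integral zero, while contractivity gives $\int h^p\,d\mu_g\le\int u^p\,d\mu_g$. Hence $u=h$.
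\end{proof}

\section{Contractive projections on $H^p(\T)$, $0<p<1$}

We use two standard facts; see \cite{Du} for the background. First, a nonzero $g\in H^p(\T)$ is nonzero almost everywhere and factors as $\theta G$, with $\theta$ inner and $G$ outer. Second, $GH^\infty$ is dense in $H^p(\T)$.

To recall the reason for the latter, let $G_n$ be the outer function with modulus $\min(n,1/|G|)$ and $G(0)G_n(0)>0$. Then $|GG_n|\le1$ and $G(0)G_n(0)\to1$. So $GG_n\to1$ in $L^2$, and the closure of $GH^\infty$ contains all analytic polynomials.

\begin{proof}[Proof of Theorem \ref{t:circle}]
Suppose that $\dim\Ran P\ge2$. Then there is $g=\theta G\in\Ran P$ with $\|g\|_p=1$ and $g(0)=0$. Both $zg$ and $\bar zg$ lie in $H^p(\T)$, so $zg\in\Ran P$ by Corollary \ref{c:transfer}(2). Thus $z$ is $\Si_g$-measurable, and $\E_g$ is the identity.

For $v\in H^\infty$, Corollary \ref{c:transfer}(1) with $u=\bar\theta v$ now gives $P(Gv)=Gv$. By density, $P$ is the identity.

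Next suppose that $\Ran P=\C g$, where $g=\theta G$ and $\|g\|_p=1$. Corollary \ref{c:transfer}(2) with $u=\theta$ gives $\theta g\in\C g$, so $g$ is outer. Since $\Si_g$ is trivial, Corollary \ref{c:transfer}(1) gives \eqref{e:rank1}. The stated inequality expresses the contractivity of $P$.

Conversely, if $g$ is as in the theorem, then \eqref{e:rank1} is a densely defined contraction into $\C g$ that fixes $g$. It extends to a contractive projection of rank one.
\end{proof}

\section{Contractive projections on $H^p(\T^d)$, $0<p<1$}

In this section $1\le d\le\infty$, and we omit $\T^d$ from the notation for function spaces. For $1\le q\le\infty$, $H^q$ consists of the $L^q$ functions whose Fourier coefficients vanish at every multi-index with a negative entry.

We have $H^p\cap L^1=H^1$. Indeed, by Fubini's theorem, almost every one-variable slice of a function in $H^p\cap L^1$ belongs to $H^p(\T)\cap L^1(\T)$. This space is $H^1(\T)$ by Smirnov's theorem \cite[Theorem 2.11]{Du}.

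Let $\Pi$ be the orthogonal projection of $L^2$ onto $H^2$, and put $T_\varphi f=\Pi(\varphi f)$. Let $M_j$ denote integration in the variable $z_j$, and let $M_S=\prod_{j\in S}M_j$ for finite $S$. On $H^\infty$, the operator $M_j$ is multiplicative, and
\begin{equation}\label{e:back}
T_{\bar z_j}f=\bar z_j(f-M_jf)\in H^\infty.
\end{equation}

Let $P$ be as in Theorem \ref{t:torus}, and let $g\in\Ran P$ be inner. Corollary \ref{c:transfer}(2) with $u=\bar g$ shows that $P\one=\one$. By Theorem \ref{t:ext}, $P$ agrees on $H^2$ with a conditional expectation $E=\E(\cdot|\Si')$, and $E(H^2)\subseteq H^p\cap L^2=H^2$. Since $E$ is self-adjoint,
\begin{equation}\label{e:comm}
E\Pi=\Pi E.
\end{equation}
The space $\mathcal A=E(H^\infty)=H^\infty\cap L^\infty(\Si')$ is a closed unital subalgebra of $L^\infty$. Contractivity of $P$, applied to $hf$, gives
\begin{equation}\label{e:weighted}
\int|Ef|^p|h|^p\,dm\le\int|f|^p|h|^p\,dm,\qquad f\in H^\infty,\ h\in\mathcal A.
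\end{equation}

The main step is to show that $E$ is multiplicative on analytic polynomials. We do this by localizing \eqref{e:weighted} at the boundary points of $\mathcal A$.

Identify the $C^*$-subalgebra of $L^\infty$ generated by $\mathcal A$ with $C(K)$. Then $\mathcal A$ is a uniform algebra on $K$. For $x\in K$, put
\[
\mathcal F_x=\{\phi\in\mathcal A:\phi(x)=\|\phi\|_\infty=1\}.
\]
The point $x$ is a \emph{strong boundary point} if, for each neighborhood $U$ of $x$, some $\phi\in\mathcal F_x$ satisfies $|\phi|<1$ off $U$. We use the Bishop--de Leeuw theorem: every element of a uniform algebra attains its maximum modulus at a strong boundary point (see \cite{BL} and \cite[Chapter 2]{Br}).

Fix a strong boundary point $x$. We record the following observation.
\begin{itemize}
\item[$(*)$] If $\sigma$ is a state on $L^\infty$ and $\sigma(\phi)=1$ for all $\phi\in\mathcal F_x$, then $\sigma(b)=b(x)$ for all $b\in C(K)$.
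\end{itemize}
Indeed, the measure on $K$ representing $\sigma$ has its support in each of the sets $\{\phi=1\}$, and their intersection is $\{x\}$.

\begin{lemma}\label{l:state}
There is a state $\tau$ on $L^\infty$ such that
\begin{equation}\label{e:state}
\tau(f)=(Ef)(x)\quad\text{and}\quad|\tau(f)|^p\le\tau(|f|^p),\qquad f\in H^\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the weak$^*$ closure of the set of states $f\mapsto\int f|h|^p\,dm$, where $h\in\mathcal A$ and $\|h\|_p=1$. Each $\tau\in\mathcal S$ satisfies $\tau\circ E=\tau$. By \eqref{e:weighted}, it also satisfies $\tau(|Ef|^p)\le\tau(|f|^p)$ for $f\in H^\infty$.

For $\phi\in\mathcal F_x$, consider the compact set $\mathcal S_\phi=\{\tau\in\mathcal S:\tau(\phi)=1\}$. It is nonempty. To see this, take $h$ proportional to $(1+\phi)^n$ and let $n\to\infty$. The measures $|h|^p\,dm$ concentrate where $|1+\phi|$ is close to its essential supremum $2$, and there $\phi$ is close to $1$.

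If $\phi$ is the arithmetic mean of $\phi_1,\dots,\phi_n\in\mathcal F_x$, then $\phi\in\mathcal F_x$ and $\mathcal S_\phi\subseteq\bigcap_i\mathcal S_{\phi_i}$. By compactness, some $\tau$ belongs to every $\mathcal S_\phi$. By $(*)$, we have $\tau(Ef)=(Ef)(x)$ and $\tau(|Ef|^p)=|(Ef)(x)|^p$ for $f\in H^\infty$. This proves \eqref{e:state}.
\end{proof}

We view $\tau$ as a probability measure on the Gelfand spectrum of $L^\infty$, and elements of $L^\infty$ as continuous functions on that space. Let $J_x$ be the set of indices $j$ for which $z_j$ is not $\tau$-almost everywhere constant.

\begin{lemma}\label{l:dich}
Let $j\in J_x$. If $\phi\in H^\infty$, $\|\phi\|_\infty\le1$, and $\tau(\phi)=1$, then $\tau(M_j\phi)=1$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the closure of $H^\infty$ in $L^1(\tau)$. The inequality in \eqref{e:state} extends to $\mathcal H$. It follows that every bounded real $u\in\mathcal H$ is constant. Indeed, we may assume $u\ge1$, and then $\tau(u)^p\le\tau(u^p)$ forces equality in Jensen's inequality.

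Put $\phi_n=((1+\phi)/2)^n$, so that $\phi_n=1$ $\tau$-almost everywhere. The functions $M_j\phi_n=((1+M_j\phi)/2)^n$ converge boundedly and pointwise to the indicator $\chi$ of $\{M_j\phi=1\}$. Thus $\chi\in\mathcal H$, and $\chi$ is almost everywhere $0$ or almost everywhere $1$.

Suppose that $\chi=0$. By \eqref{e:back}, $T_{\bar z_j}\phi_n\to\bar z_j$ in $L^1(\tau)$. Then $\re z_j$ and $\im z_j$ belong to $\mathcal H$, so both are constant. This contradicts $j\in J_x$. Hence $\chi=1$.
\end{proof}

\begin{lemma}\label{l:kill}
If $\alpha\ne0$ is a nonnegative multi-index supported in $J_x$, then $Ez^\alpha=0$.
\end{lemma}

\begin{proof}
Consider the linear space
\[
\mathcal I=\{f\in L^\infty:\tau(M_S|f|)=0\text{ for every finite }S\subseteq J_x\},
\]
where $S=\emptyset$ is allowed. By repeated use of Lemma \ref{l:dich}, each state $\tau\circ M_S$ equals $1$ on $\mathcal F_x$. So $(*)$ gives $\psi-\psi(x)\in\mathcal I$ for every $\psi\in\mathcal A$.

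For $j\in J_x$, the space $\mathcal I$ is invariant under multiplication by $\bar z_j$. It is also invariant under $M_j$, because $M_S|M_jf|\le M_{S\cup\{j\}}|f|$. By \eqref{e:back}, $\mathcal I\cap H^\infty$ is invariant under $T_{\bar z_j}$. The operator $T_{\bar z^\alpha}=\prod_jT_{\bar z_j}^{\alpha_j}$ annihilates constants, and therefore
\begin{equation}\label{e:zero}
\tau(T_{\bar z^\alpha}\psi)=0,\qquad\psi\in\mathcal A.
\end{equation}

Suppose that $\rho=Ez^\alpha\ne0$. Choose $\gamma$ of least total degree with $\widehat\rho(\gamma)\ne0$. Then $T_{\bar\rho}z^\gamma$ is the nonzero constant $\overline{\widehat\rho(\gamma)}$. Put $\psi=Ez^\gamma\in\mathcal A$. By \eqref{e:comm} and the averaging property of $E$,
\[
ET_{\bar z^\alpha}\psi=\Pi E(\bar z^\alpha\psi)=\Pi(\bar\rho\,\psi)=\Pi E(\bar\rho\,z^\gamma)=ET_{\bar\rho}z^\gamma=\overline{\widehat\rho(\gamma)}.
\]
Evaluating at $x$ and using \eqref{e:state}, we get $\tau(T_{\bar z^\alpha}\psi)\ne0$. This contradicts \eqref{e:zero}.
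\end{proof}

\begin{proposition}\label{p:mult}
For all analytic polynomials $f_1,f_2$, we have $E(f_1f_2)=Ef_1\cdot Ef_2$.
\end{proposition}

\begin{proof}
With $x$ and $\tau$ as above, put $a_j=0$ for $j\in J_x$. For $j\notin J_x$, let $a_j$ be the $\tau$-almost everywhere value of $z_j$. By Lemma \ref{l:kill} and \eqref{e:state}, $\tau(z^\alpha)=a^\alpha$ for every analytic monomial. Hence $f\mapsto(Ef)(x)$ is multiplicative on analytic polynomials.

Thus $E(f_1f_2)-Ef_1\cdot Ef_2\in\mathcal A$ vanishes at every strong boundary point. It is zero by the Bishop--de Leeuw theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
Fix $j$. By Proposition \ref{p:mult} and continuity, $E(z_jf)=Ez_j\cdot Ef$ for all $f\in H^2$. So $H^2\cap\Ker E$ is invariant under multiplication by $z_j$. Its orthogonal complement $E(H^2)$ in $H^2$ is then invariant under $T_{\bar z_j}$. By \eqref{e:back}, $T_{\bar z_j}\mathcal A\subseteq\mathcal A$.

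Let $\psi\in\mathcal A$ and $\psi_1=T_{\bar z_j}\psi\in\mathcal A$. Squaring the identity $M_j\psi=\psi-z_j\psi_1$ yields
\[
z_j\psi_1^2=2\psi\psi_1-T_{\bar z_j}(\psi^2)\in\mathcal A.
\]
Applying $E$, we obtain $(z_j-Ez_j)\psi_1^2=0$. The algebra $H^\infty$ has no zero divisors, since its Fourier series multiply as formal power series. Therefore either $z_j\in\mathcal A$, or $\psi_1=0$ for all $\psi\in\mathcal A$. In the second case, no function in $\mathcal A$ depends on $z_j$.

Put $J=\{j:z_j\notin\mathcal A\}$. We have shown that $E(H^2)$, the $L^2$-closure of $\mathcal A$, is the closed span of the analytic monomials in the variables $z_j$, $j\notin J$. Since $E$ is an orthogonal projection, $P=P_J$ on analytic polynomials, and hence on $H^p$.
\end{proof}

The Bohr transform identifies $H^p(\T^\infty)$ isometrically with the Hardy space $\mathscr H^p$ of Dirichlet series; see \cite[Section 4]{FGL25}. The case $d=\infty$ thus has the following form.

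\begin{corollary}
Let $0<p<1$, and let $P$ be a contractive projection on $\mathscr H^p$ that fixes $n_0^{-s}$ for some $n_0\ge1$. Then there is a set $\mathcal Q$ of primes such that $P$ retains the terms $a_nn^{-s}$ for which all prime factors of $n$ lie in $\mathcal Q$, and deletes all other terms.
\end{corollary}

\section{Contractive projections of finite rank on $H^p(\T^d)$}

We now prove Theorem \ref{t:finite} by a perturbation argument from $p=1$. After composing with $P_{\{j:j>3k\}}$, we may assume that $d=3k$.

Let $R$ be the orthogonal projection onto $Y$. It keeps the linear part of a function and replaces the coefficients in each block $\{3i-2,3i-1,3i\}$ by their mean. Note that each nonzero $h\in Y$ has at least three nonzero coefficients.

\begin{lemma}\label{l:linear}
For every linear form $\ell=\sum c_jz_j$ and every $p>0$, we have $\|R\ell\|_p\le\|\ell\|_p$.
\end{lemma}

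\begin{proof}
By subharmonicity, $\int_\T|s\lambda+w|^p\,dm(\lambda)$ is a nondecreasing function of $|s|$. Hence $\|\ell\|_p$ depends only on the $|c_j|$ and is nondecreasing in each. We may therefore assume that $c_j\ge0$ for all $j$. Then
\[
|c_1+c_2e^{i\theta}|^2=(c_1+c_2)^2\cos^2\tfrac\theta2+(c_1-c_2)^2\sin^2\tfrac\theta2,
\]
so $|c_1z_1+c_2z_2|\ge\frac12(c_1+c_2)|z_1+z_2|$ on $\T^2$.

Replace $(z_1,z_2)$ by $(\lambda z_1,\lambda z_2)$ and integrate first in $\lambda\in\T$. We see that replacing two coefficients by their mean does not increase $\|\ell\|_p$. Repeatedly averaging the largest and the smallest coefficient in each block produces $R\ell$ in the limit.
\end{proof}

\begin{lemma}\label{l:exposed}
Let $h\in Y\setminus\{0\}$.
\begin{enumerate}
\item If $a\in\C$, $c$ is a homogeneous analytic polynomial of degree two, and $c\bar h=\bar ah$ on $\T^d$, then $a=0$ and $c=0$.
\item If $f\in H^1$, $Rf=h$, and $\|f\|_1\le\|h\|_1$, then $f=h$.
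\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=\sum\gamma_jz_j$.

(1) The terms of $c\bar h$ that have exponent $-1$ in $z_j$ add up to $\bar\gamma_j\bar z_jM_jc$, and this sum must vanish. So $z_j$ divides $c$ whenever $\gamma_j\ne0$. There are at least three such $j$, so $c=0$, and then $a=0$.

(2) The function $s=\bar h/|h|$ is invariant under permutations within the blocks, and $s(\lambda z)=\bar\lambda s(z)$ for $\lambda\in\T$. Therefore
\[
\int fs\,dm=\int(Rf)s\,dm=\|h\|_1\ge\|f\|_1.
\]
This forces $f\bar h\ge0$, and in particular $f\bar h=\bar fh$.

Let $f_n$ be the homogeneous part of $f$ of degree $n$, with $f_n=0$ for $n<0$. Comparing degrees gives $f_n\bar h=\overline{f_{2-n}}\,h$. Thus $f_n=0$ for $n\ge3$, and $f_0=f_2=0$ by (1).

So $f=\sum\beta_jz_j$, and $\beta_i\bar\gamma_j=\bar\beta_j\gamma_i$ for $i\ne j$. It follows that $\beta_i=0$ whenever $\gamma_i=0$. For the remaining indices, the quotients $t_i=\beta_i/\gamma_i$ satisfy $t_i=\bar t_j$ for $i\ne j$. As there are at least three of them, they are all equal. Hence $f\in\C h$, and $f=Rf=h$.
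\end{proof}

The next lemma compares the norm of a function of one variable with its linear coefficient.

\begin{lemma}\label{l:slice}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $C_0$ such that, if $\frac12\le p\le1$ and $F(\lambda)=a+b\lambda+\cdots\in H^p(\T)$ with $b\ne0$, then
\[
\|F\|_p^p\ge|b|^p-C_0|a|^2|b|^{p-2}.
\]
\item Let $p_n\to1$ and $0<\varepsilon_n\to0$. Suppose that $F_n(\lambda)=a_n+b_n\lambda+c_n\lambda^2+\cdots\in H^{p_n}(\T)$ converges locally uniformly in $\D$ to $b\lambda$, where $b\ne0$. If $a_n/\varepsilon_n\to a$ and $c_n/\varepsilon_n\to c$, then
\[
\liminf_{n\to\infty}\frac{\|F_n\|_{p_n}^{p_n}-|b_n|^{p_n}}{\varepsilon_n^2}\ge\frac{|c\bar b-\bar ab|^2}{4|b|^3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, we may normalize all the linear coefficients to be $1$. Let $F=a+\lambda+c\lambda^2+\cdots\in H^p(\T)$ vanish at $\alpha$, and let $|\alpha|,|t|\le\frac12$. Apply the pointwise estimate $\|G\|_p^p\ge(1-|t|^2)|G(t)|^p$ to $G(\lambda)=F(\lambda)(1-\bar\alpha\lambda)/(\lambda-\alpha)$. Taylor's formula then gives
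\begin{equation}\label{e:point}
\|F\|_p^p\ge(1-|t|^2)\,|1-\bar\alpha t|^p\,|1+c(\alpha+t)+r|^p,
\end{equation}
where
\[
|r|\le\max(|\alpha|,|t|)^2\max_{|\lambda|\le1/2}|F'''(\lambda)|.
\]

(1) We may assume $\|F\|_p\le1$. Then $F''$ and $F'''$ are bounded on $|\lambda|\le\frac12$ by an absolute constant. By enlarging $C_0$, we may also assume that $|a|$ is below a small absolute constant. Rouch\'e's theorem provides a zero $\alpha$ with $|\alpha|\le2|a|$; if $a=0$, take $\alpha=0$. Now use \eqref{e:point} with $t=-\alpha$.

(2) By Rouch\'e's theorem, $F_n$ has a zero $\alpha_n=O(\varepsilon_n)$ for large $n$, and then $\alpha_n=-\varepsilon_na+o(\varepsilon_n)$. Moreover, $F_n'''\to0$ locally uniformly. For fixed $w\in\C$, inequality \eqref{e:point} with $t=\varepsilon_nw$ gives
\[
\|F_n\|_{p_n}^{p_n}\ge1+\varepsilon_n^2\Big(-|w|^2+\re\big((\bar a+c)w\big)-\re(ac)\Big)+o(\varepsilon_n^2).
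\]
For $w=(a+\bar c)/2$, the expression in large parentheses equals $|c-\bar a|^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Suppose that the theorem is false. Then there are $p_n\to1$ with $\frac78\le p_n<1$, and analytic polynomials $f^{(n)}$, such that
\[
\|f^{(n)}\|_{p_n}<\|Rf^{(n)}\|_{p_n},\qquad\|Rf^{(n)}\|_2=1.
\]
The $f^{(n)}$ are bounded in $H^{1/2}$. Passing to a subsequence, we may assume that $f^{(n)}\to f$ locally uniformly in $\D^d$, and that $Rf^{(n)}\to h\in Y\setminus\{0\}$. For $r<1$,
\[
\|f(r\,\cdot)\|_1=\lim_n\|f^{(n)}(r\,\cdot)\|_{p_n}\le\|h\|_1.
\]
Thus $f\in H^1$, $\|f\|_1\le\|h\|_1$, and $Rf=h$. By Lemma \ref{l:exposed}(2), $f=h$.

Let $a_n,b_n,c_n$ be the homogeneous parts of $f^{(n)}$ of degrees $0,1,2$. Then $b_n\to h$, and $\varepsilon_n:=|a_n|+\|c_n\|_2\to0$. For $z\in\T^d$, put
\[
D_n(z)=\int_\T|f^{(n)}(\lambda z)|^{p_n}\,dm(\lambda)-|b_n(z)|^{p_n}.
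\]
Since $Rb_n=Rf^{(n)}$, Lemma \ref{l:linear} gives
\begin{equation}\label{e:neg}
\int D_n\,dm=\|f^{(n)}\|_{p_n}^{p_n}-\|b_n\|_{p_n}^{p_n}<0.
\end{equation}
On the other hand, Lemma \ref{l:slice}(1) gives
\begin{equation}\label{e:minor}
D_n\ge-C_0\,\varepsilon_n^2\,|b_n|^{p_n-2}\quad\text{almost everywhere.}
\end{equation}
In particular, $\varepsilon_n>0$. Passing to a further subsequence, we have $a_n/\varepsilon_n\to a$ and $c_n/\varepsilon_n\to c$, where $|a|+\|c\|_2=1$.

We claim that the functions $|b_n|^{p_n-2}$ are uniformly integrable. The Fourier transform of the distribution of $\sum\beta_jz_j$ is $\prod_jJ_0(|\beta_j||\xi|)$, where $J_0$ is the Bessel function. For large $n$, three coefficients of $b_n$ are bounded away from zero. So the corresponding transforms are bounded by $C(1+|\xi|)^{-3/2}$, which lies in $L^{3/2}(\C)$.

By the Hausdorff--Young inequality, the distributions of the $b_n$ have densities bounded in $L^3(\C)$. H\"older's inequality then shows that $\int|b_n|^{-5/4}\,dm$ is bounded. Since $|b_n|^{p_n-2}\le1+|b_n|^{-9/8}$, the claim follows. Consequently,
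\[
\int|b_n|^{p_n-2}\,dm\to\int|h|^{-1}\,dm<\infty.
\]

By \eqref{e:minor}, Fatou's lemma applies to $\varepsilon_n^{-2}D_n+C_0|b_n|^{p_n-2}$. We use Lemma \ref{l:slice}(2) at each $z$ with $h(z)\ne0$ and obtain
\[
\liminf_{n\to\infty}\varepsilon_n^{-2}\int D_n\,dm\ge\int_{\T^d}\frac{|c\bar h-\bar ah|^2}{4|h|^3}\,dm.
\]
The right-hand side is strictly positive by Lemma \ref{l:exposed}(1). This contradicts \eqref{e:neg} and completes the proof.
\end{proof}

\end{document}
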